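\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\allowdisplaybreaks

\title[A necessary and sufficient condition for Tur\'an inequalities]{A necessary and sufficient condition for Tur\'an inequalities of high order, with an application to convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to absolute constants, the largest degree in which the Jensen polynomials of a positive sequence are eventually hyperbolic, for every sequence whose generating function has a finite positive radius of convergence. Unless the sequence is a polynomial times a geometric sequence, this degree is governed by a zero-free disc and a minor arc bound for the generating function. As consequences, the Tur\'an inequalities force a Hardy--Ramanujan type asymptotic formula, the Hermite limit of Griffin--Ono--Rolen--Zagier is necessary as well as sufficient, and we obtain an answer to a question of Banerjee--Bringmann--Kane on convolutions.
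\end{abstract}
\maketitle

\section{Introduction and statement of results}

Call a real polynomial {\it hyperbolic} if it vanishes identically or has no non-real root. The {\it Jensen polynomials} of a sequence $(a(n))_{n\ge0}$ are
\[
J_a^{d,n}(X):=\sum_{k=0}^d\binom dk a(n+k)X^k .
\]
Hyperbolicity in degree two is log-concavity, and in degree three it is the {\it higher order Tur\'an inequality}
\begin{multline}\label{turan}
4\left(a^2(n+1)-a(n)a(n+2)\right)\left(a^2(n+2)-a(n+1)a(n+3)\right)\\
\ge\left(a(n+1)a(n+2)-a(n)a(n+3)\right)^2.
\end{multline}
For the partition function and large $n$, degree two is due to Nicolas \cite{Ni} and DeSalvo--Pak \cite{DP}, and degree three to Chen--Jia--Wang \cite{CJW}. Griffin--Ono--Rolen--Zagier \cite{GORZ} treated every degree, by showing that a sufficiently precise expansion of $\log a(n+k)$ makes the rescaled Jensen polynomials converge to Hermite polynomials. Their criterion has since been applied, for instance, to plane partitions \cite{OPR} and to sequences accessible by Wright's circle method \cite{BHMT}. Banerjee--Bringmann--Kane \cite{BBK} gave an effective method for sequences with an exact formula and used it to determine all $n$ for which the number of unimodal sequences satisfies \eqref{turan}.

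These results start from asymptotic information and deduce inequalities. Much less is known in the other direction. Wagner \cite{Wa} reformulated eventual hyperbolicity in terms of multiplier sequences. Campbell--O'Rourke--Renfrew \cite{COR} obtained Hermite limits for even entire functions with real and regularly distributed zeros. Recently, Banerjee--Bringmann--Rolen \cite{BBR} asked for converses to the theorem of \cite{GORZ} and studied this problem under asymptotic hypotheses.\footnote{We use no result of \cite{BBR}. The hypothesis of \cite[Theorem 1.1]{BBR} allows an error $o(1)$ in $\log(a(n+k)/a(n))$. Read literally, it admits $e^{\sqrt n}(1+\frac{(-1)^n}{n+1})$, which is not eventually log-concave.}

In this paper, we give a criterion that is both necessary and sufficient, and that assumes no exact or asymptotic formula. Throughout, $a(n)\ge0$ for all $n$ and $a(n)>0$ for large $n$. Define the {\it Tur\'an order}
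\[
h(a):=\sup\left\{d\in\N: J_a^{d,n}\text{ is hyperbolic for all sufficiently large }n\right\}\in\N\cup\{\infty\}.
\]
Let $R_a$ be the radius of convergence of $F_a(q):=\sum_{n\ge0}a(n)q^n$. If $0<R_a<\infty$, then replacing $a(n)$ by $a(n)R_a^n$ does not change $h(a)$, so we may take $R_a=1$. We call $a$ {\it exceptional} if $a(n)=Q(n)\rho^n$ for large $n$, with $Q$ a polynomial and $\rho>0$. Such sequences have $h(a)=\infty$ (see Lemma \ref{lem:exc}).

For a real power series $F$ converging in the unit disc, set
\[
K(t):=\log F\left(e^{-t}\right),\qquad \mu=\mu(t):=-K'(t),\qquad \sigma^2=\sigma^2(t):=K''(t).
\]
For $D>0$, we say that $F$ is {\it $D$-regular at} $t\in(0,1)$ if $F(e^{-t})>0$, $\sigma^2>Dt^{-2}$, and
\begin{align}
F\left(e^{-t-z}\right)\ne0\ \text{ and }\ \left|K''(t+z)-\sigma^2\right|&\le\frac{\sigma^2}2&&\text{for }z\in\mathbb C,\ |z|\le\frac{\sqrt D}{\sigma},\label{R1}\\
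\left|F\left(e^{-t+i\theta}\right)\right|&\le F\left(e^{-t}\right)\left(1+\frac{\sigma^2\theta^2}{D}\right)^{-\frac D4}&&\text{for }-\pi\le\theta\le\pi.\label{R2}
\end{align}
These are a major arc condition and a minor arc condition. Let $\cD(F)\in[0,\infty]$ be the supremum of those $D$ for which $F$ is $D$-regular at all sufficiently small $t$, with $\cD(F):=0$ if there are none. Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that every non-exceptional sequence with $R_a=1$ satisfies
\[
c\left(1+\cD(F_a)\right)\le h(a)\le C\left(1+\cD(F_a)\right).
\]
\end{theorem}

The lower bound comes from a statement that is effective and uniform in the degree.

\begin{theorem}\label{thm:suff}
There is an effectively computable absolute constant $C_0$ with the following property. Let $d\in\N$ and $D\ge C_0d$. If $F_a$ is $D$-regular at $t$ and $\mu(t)=n\in\N$, then $J_a^{d,n}$ is hyperbolic and, with an absolute implied constant,
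\begin{equation}\label{saddle}
a(n)=\frac{F_a(e^{-t})e^{nt}}{\sqrt{2\pi}\,\sigma(t)}\left(1+O\left(\frac1D\right)\right).
\end{equation}
\end{theorem}

The upper bound is the main point of the paper. It says that the Tur\'an inequalities, which involve only $d+1$ consecutive terms at a time, force the circle method to work. In particular, they are a Tauberian condition.

\begin{corollary}\label{cor:tauber}
There is an absolute constant $d_0$ such that the following holds. If $a$ is non-exceptional, $R_a=1$, and $h(a)\ge d\ge d_0$, then for all large $n$ the equation $\mu(t)=n$ has a unique solution, and \eqref{saddle} holds with $d$ in place of $D$.
\end{corollary}

For infinite Tur\'an order the unspecified constants disappear, and we obtain a full converse to the theorem of \cite{GORZ}. Set
\[
\rho_n:=\frac{a(n+1)}{a(n)},\qquad \kappa_n:=1-\frac{\rho_{n+1}}{\rho_n},\qquad w_n:=\kappa_n^{-\frac12},
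\]
and define the {\it Hermite polynomials} by $\sum_{d\ge0}\mathrm{He}_d(X)\frac{z^d}{d!}:=e^{Xz-z^2/2}$.

\begin{theorem}\label{thm:all}
For a non-exceptional sequence with $R_a=1$, the following are equivalent.
\begin{enumerate}
\item For every $d\in\N$, the polynomial $J_a^{d,n}$ is hyperbolic for all sufficiently large $n$.
\item We have $\kappa_n>0$ for large $n$, and for every $d\in\N$,
\[
\lim_{n\to\infty}\frac{w_n^d}{a(n)}J_a^{d,n}\left(\frac{X-w_n}{\rho_nw_n}\right)=\mathrm{He}_d(X).
\]
\item As $t\to0^+$, we have $\sigma\to\infty$, $K'''(t)=o(\sigma^3)$, and, for every $k\in\N$,
\[
\left|F_a\left(e^{-t+i\theta}\right)\right|\ll_k F_a\left(e^{-t}\right)(\sigma|\theta|)^{-k}\quad\text{uniformly for }0<|\theta|\le\pi.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The error term in Corollary \ref{cor:tauber} is optimal. If $F_a(q)=(1-q)^{-\alpha}$ with $\alpha$ large and not an integer, then $h(a)\asymp\alpha$ by Theorem \ref{thm:main} and Lemma \ref{lem:rules}. The ratio of $a(n)$ to the main term tends to $\sqrt{2\pi}\alpha^{\alpha-1/2}e^{-\alpha}/\Gamma(\alpha)=1-\frac1{12\alpha}+O(\alpha^{-2})$.
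\item Bateman and Erd\H os \cite{BE} characterized the sets $A\subset\N$ for which the number $p_A(n)$ of partitions with parts in $A$ has eventually positive differences. Theorem \ref{thm:all} gives an analogue. If $A$ is infinite and $\gcd(A)=1$, then $h(p_A)=\infty$ iff, as $t\to0^+$, for every $k$ and uniformly for $|\theta|\le\pi$,
\[
\sum_{m\in A}\frac{m^3\cosh(\frac{mt}2)}{\sinh^3(\frac{mt}2)}=o\left(\sigma^3\right),\qquad \prod_{m\in A}\left(1+\frac{\sin^2(\frac{m\theta}2)}{\sinh^2(\frac{mt}2)}\right)\gg_k(\sigma|\theta|)^k,
\]
where $\sigma^2=\frac14\sum_{m\in A}m^2\sinh^{-2}(\frac{mt}2)$.
\end{enumerate}
\end{remark}

We finally consider the convolution $(a*b)(n):=\sum_{k=0}^na(k)b(n-k)$, which preserves log-concavity \cite{Me}. In \cite[Remark 1.2 (2)]{BBK}, the authors asked for conditions under which the convolution of two sequences that eventually satisfy \eqref{turan} does so as well, and for an effective cutoff. Since \eqref{R1} and \eqref{R2} pass to products, we obtain the following answer.

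\begin{theorem}\label{thm:conv}
Suppose that $R_a=1\le R_b$.
\begin{enumerate}
\item If $R_b=1$, or if $a$ is not exceptional, then $h(a*b)\ge c_1\min\{h(a),h(b)\}$ with an absolute constant $c_1>0$.
\item If $F_a$ and $F_b$ are $C_0d$-regular at every $t\in(0,t_0]$, then $J^{d,n}_{a*b}$ is hyperbolic for $n\ge\mu_a(t_0)+\mu_b(t_0)$, where $\mu_a,\mu_b$ belong to $F_a,F_b$.
\item If the $k$-fold convolution $a^{*k}$ is not exceptional, then $h(a^{*k})\asymp1+k\cD(F_a)$ with absolute constants. In particular, $h(a^{*k})=\infty$ iff $h(a)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in part (1) is needed. For $a(n)=1$ and $b(n)=2^{-n}$ we have $h(a)=h(b)=\infty$, while $J^{3,n}_{a*b}(X)=2(1+X)^3-2^{-n}(1+\frac X2)^3$ is never hyperbolic. We do not decide whether $c_1=1$ is admissible. Thus, to conclude \eqref{turan} for $a*b$, we assume hyperbolicity of $a$ and $b$ in a larger absolute degree. No constant in this paper has been optimized.
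\end{remark}

The paper is organized as follows. Section \ref{sec:prelim} collects lemmas on polynomials and saddle points, from which we derive Theorem \ref{thm:suff} in Section \ref{sec:suff}. The next three sections contain the converse. In Section \ref{sec:roots}, we show that the extreme roots of the Jensen polynomials move monotonically with the shift and stay away from the mean. In Section \ref{sec:local}, we deduce that the sequence is locally within $O(d^{-1/2})$ of a Gaussian. Section \ref{sec:arcs} transfers this to the generating function. We prove Theorem \ref{thm:main}, Corollary \ref{cor:tauber}, and Theorem \ref{thm:all} in Section \ref{sec:main}, and Theorem \ref{thm:conv} in Section \ref{sec:conv}.

\section{Preliminary considerations}\label{sec:prelim}

We begin with the formal properties of regularity.

\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}
\item If the conditions in \eqref{R1} hold for $|z|\le\theta_0$, then the inequality in \eqref{R2} holds for $|\theta|\le\theta_0$ and every $D>0$.
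\item If $F$ and $G$ are $D$-regular at $t$, then $FG$ is $D$-regular at $t$, and $F$ is $D'$-regular at $t$ for $0<D'\le D$.
\item If $\alpha>0$, $F>0$ on $(0,1)$, and $F^\alpha$ is holomorphic in the unit disc, then $\cD(F^\alpha)=\alpha\cD(F)$.
\item We have $0<\cD((1-q)^{-1})\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Taylor's formula, $|F(e^{-t+i\theta})|\le F(e^{-t})e^{-\sigma^2\theta^2/4}$.

(2) The functions $K''$ add, $(1+x)(1+y)\ge1+x+y$ for $x,y\ge0$, and $D\log(1+\frac xD)$ increases with $D$.

(3) Multiplying both $K$ and $D$ by $\alpha$ leaves all conditions unchanged.

(4) Here $K''(t+z)=(t+z)^{-2}+O(1)$, which gives the upper bound. It also gives the conditions in \eqref{R1} for $|z|\le\frac1{10\sigma}$ and small $t$. By (1), it remains to check \eqref{R2} for $x:=\sigma|\theta|\ge\frac1{10}$. We have
\[
\frac{|F(e^{-t+i\theta})|}{F(e^{-t})}=\left(1+4\sigma^2\sin^2\left(\tfrac\theta2\right)\right)^{-\frac12}\le\left(1+\tfrac{x^2}3\right)^{-\frac12},
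\]
and this is at most $(1+\frac{x^2}D)^{-D/4}$ for all $x\ge\frac1{10}$ if $D$ is small enough.
\end{proof}

Exceptional sequences lead to Laguerre polynomials, as in the work of Gajdzica \cite{Ga}.

\begin{lemma}\label{lem:exc}
If $a$ is exceptional, then $h(a)=\infty$.
\end{lemma}

\begin{proof}
We may assume that $a(n)=Q(n)$, with $Q$ of degree $k$. Let $Ea(n):=a(n+1)$ and $\Delta:=E-1$. For $d\ge k$, the polynomial $((X-n\Delta)^dQ)(n)/Q(n)$ arises from $J_a^{d,n}$ by a real M\"obius substitution. It equals $X^{d-k}$ times a monic polynomial converging to
\[
\sum_{\ell=0}^k(-1)^\ell\binom d\ell\frac{k!}{(k-\ell)!}X^{k-\ell}=(-1)^kk!L_k^{(d-k)}(X).
\]
This Laguerre polynomial has $k$ simple real roots.
\end{proof}

We use two classical facts. The first is Carath\'eodory's inequality: if $\psi(z)=\sum_{k\ge1}\psi_kz^k$ is holomorphic with $\operatorname{Re}\psi\le A$ for $|z|\le T$, then
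\begin{equation}\label{cara}
|\psi_k|\le2AT^{-k}.
\end{equation}
The second is Grace's theorem \cite[Theorem 3.4.1]{RS}: if $A$ and $B$ are polynomials of degree $\ell$ and $\{A,B\}:=\sum_{k=0}^\ell(-1)^kA^{(k)}(0)B^{(\ell-k)}(0)$ vanishes, then every closed half-plane containing all roots of $A$ contains a root of $B$. It yields a finite form of the extended Laguerre inequalities (compare \cite{Wa}).

\begin{lemma}\label{lem:laguerre}
Let $\ell\ge2$ be even and $f_0=1$. If $Q(X):=\sum_{k=0}^\ell(-1)^k\binom\ell kf_kX^{\ell-k}$ is hyperbolic, then
\[
(-1)^{\frac\ell2}\sum_{k=0}^\ell(-1)^k\frac{f_kf_{\ell-k}}{k!(\ell-k)!}\ge0 .
\]
\end{lemma}

\begin{proof}
Set $\psi(y):=(-1)^{\ell/2}\{Q(X+iy),Q(X-iy)\}$. Since $\ell$ is even, the bracket is symmetric, so $\psi$ is a real polynomial. Its leading term is $\ell!(2y)^\ell$, and by Grace's theorem it has no positive root. Hence $\psi(0)\ge0$, and $\psi(0)$ is $\ell!^2$ times the expression in question.
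\end{proof}

The next lemma concerns perturbed Hermite polynomials. Part (2) is a polynomial analogue of the superconvergence theorem of Bercovici and Voiculescu \cite{BV}. Bounds for derivatives derived from a differential equation were used for a related purpose by Holland \cite{Ho}.

\begin{lemma}\label{lem:appell}
Let $V(z)=-\frac{z^2}2+\sum_{k\ge3}v_kz^k$ with $v_k\in\R$ and $|v_k|\le4T^{2-k}$, and define $Q_j$ by $\sum_{j\ge0}Q_j(X)\frac{z^j}{j!}:=e^{Xz+V(z)}$.
\begin{enumerate}
\item Every real root of $Q_j$ satisfies $|X|\le\max\{3\sqrt j,\frac{120j}T\}$.
\item If $j\le(\frac T{360})^2$, then $Q_j$ has $j$ simple real roots.
\end{enumerate}
\end{lemma}

\begin{proof}
With $L:=\frac T{60}$ we have $\sum_{k\ge3}k|v_k|L^{k-2}\le\frac14$. Differentiating with respect to $z$ gives
\begin{equation}\label{rec}
Q_{\ell+1}=XQ_\ell-\ell Q_{\ell-1}+\sum_{k=3}^{\ell+1}kv_k\frac{\ell!}{(\ell+1-k)!}Q_{\ell+1-k}.
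\end{equation}

(1) Let $X\ge\max\{3\sqrt j,\frac{2j}L\}$. We claim that $Q_{\ell+1}\ge\frac X2Q_\ell>0$ for $0\le\ell<j$. Indeed, by induction and \eqref{rec},
\[
\frac{Q_{\ell+1}}{Q_\ell}\ge X-\frac{2j}X-\sum_{k\ge3}k|v_k|\left(\frac{2j}X\right)^{k-1}\ge X-\frac{5j}{2X}\ge\frac X2 .
\]
For negative $X$, replace $V(z)$ by $V(-z)$.

(2) Write $Q:=Q_j$. Since $Q_\ell'=\ell Q_{\ell-1}$, \eqref{rec} gives $jQ=XQ'-Q''+\sum_{k\ge3}kv_kQ^{(k)}$. Hence
\begin{equation}\label{ode}
Q^{(\ell+2)}=XQ^{(\ell+1)}-(j-\ell)Q^{(\ell)}+\sum_{k\ge3}kv_kQ^{(\ell+k)}.
\end{equation}
Suppose that $X$ is a multiple real root. We have $j\le\frac{L^2}{36}$, so $|X|\le\frac L2$ by (1). The number $M:=\max_k|Q^{(k)}(X)|L^{-k}$ is positive and is attained at an index $\ell+2$ with $0\le\ell\le j-2$. Then \eqref{ode} gives $M\le(\frac12+\frac1{36}+\frac14)M$, which is absurd. So all real roots are simple.

The same holds if every $v_k$ is replaced by $uv_k$ with $0\le u\le1$. As $Q$ is monic, the set of $u$ for which it has $j$ simple real roots is therefore open and closed in $[0,1]$. It contains $u=0$, where $Q=\mathrm{He}_j$.
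\end{proof}

The following saddle point estimate is used in both directions of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:saddle}
Let $\tau$ exceed a suitable absolute constant and let $T\ge100\tau$. Let $V$ and $\chi$ be holomorphic for $|u|\le T$, with
\[
V(0)=V'(0)=\chi(0)=0,\quad V''(0)=-1,\quad|\chi'(0)|=1,\quad|V''+1|\le\tfrac1{20},\quad|\chi''|\le\tfrac1T .
\]
Suppose that $H$ is holomorphic for $|z|\le\tau$ and satisfies there
\begin{equation}\label{approx}
\left|H(z)-\int_{-T/2}^{T/2}e^{V(x)+z\chi(x)}dx\right|\le e^{-\tau^2}.
\end{equation}
Then $H(z)=H(0)\exp(\sum_{k\ge1}\gamma_kz^k)$ for $|z|\le\tau$, where, with absolute implied constants,
\[
H(0)=\sqrt{2\pi}+O\left(\tau^{-2}\right),\qquad 2\gamma_2=\chi'(0)^2+O\left(\tau^{-1}\right),\qquad|\gamma_k|\le4\tau^{2-k}.
\]
\end{lemma}

\begin{proof}
For $|x|\le\frac T2$ we have $|V(x)+\frac{x^2}2|\le\frac{x^2}{40}$ and $|\chi(x)-\chi'(0)x|\le\frac{x^2}{2T}$. By Cauchy's estimates, $V(x)=-\frac{x^2}2+v_3x^3+O(x^4T^{-2})$ with $v_3=O(T^{-1})$. Expanding the exponential gives $H(z)=\sqrt{2\pi}e^{\chi'(0)^2z^2/2}+O(\tau^{-1})$ for $|z|\le1$, and hence the formula for $\gamma_2$. For $z=0$ the term $v_3x^3$ integrates to zero, which gives the formula for $H(0)$.

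Now let $|z|\le\tau$ and $\Psi:=V+z\chi$, so that $|\Psi''+1|\le\frac1{10}$ and $|\Psi'(0)|\le\tau$. The map $u\mapsto u+\Psi'(u)$ is a contraction of the disc $|u|\le\frac{10\tau}9$. Its fixed point $u_0$ satisfies $\Psi'(u_0)=0$, so
\[
\left|\Psi(u)-\Psi(u_0)+\tfrac12(u-u_0)^2\right|\le\tfrac1{20}|u-u_0|^2\qquad(|u|\le T).
\]
Taking $u=0$ gives $|\Psi(u_0)|\le\tau^2$. In $\int_{-T/2}^{T/2}e^{\Psi(u)-\Psi(u_0)}du$, we move the path to the horizontal line through $u_0$. Since $|u_0|\le\frac T{90}$, the integrand has modulus at most $e^{-T^2/10}$ on the two vertical segments. On the horizontal segment, replacing it by $e^{-y^2/2}$ with $y:=u-u_0$ costs at most
\[
\int_\R e^{-\frac{y^2}2}\left(e^{\frac{y^2}{20}}-1\right)dy<0.14 .
\]
So this integral has modulus at least $2$, and \eqref{approx} gives $|H(z)|\ge e^{-\tau^2}$. We conclude by applying \eqref{cara} to $\log(H(0)/H(z))$ with $A=2\tau^2$.
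\end{proof}

\section{Proof of Theorem \ref{thm:suff}}\label{sec:suff}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Write $F:=F_a$, $r:=e^{-t}$, and $g(m):=a(m)r^m$. Set
\[
\phi(x):=\frac{F(re^{ix/\sigma})e^{-inx/\sigma}}{F(r)},\qquad\chi(x):=\sigma\left(e^{-ix/\sigma}-1\right),\qquad T:=\frac{\sqrt D}{10},\qquad\tau:=\frac{\sqrt D}{10^4}.
\]
For $|u|\le\sqrt D$ we have $\phi=e^V$ with $V(u):=K(t-\frac{iu}\sigma)-K(t)-\frac{inu}\sigma$. By \eqref{R1} and the Schwarz lemma, $|V''+1|\le\frac1{20}$ for $|u|\le T$. Since $\mu=n$ and $\sigma>\sqrt D$, the other assumptions on $V$ and $\chi$ in Lemma \ref{lem:saddle} hold as well. Define
\[
H(z):=\int_{-T/2}^{T/2}e^{z\chi(x)}\phi(x)dx+\sum_{k=0}^d\frac{z^k}{k!}\int_{T/2\le|x|\le\pi\sigma}\chi^k(x)\phi(x)dx .
\]
This function is real on $\R$, and by Cauchy's formula,
\begin{equation}\label{cauchy}
\sigma^k\Delta^kg(n)=\frac{F(r)}{2\pi\sigma}H^{(k)}(0)\qquad(0\le k\le d).
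\end{equation}
For real $x$ we have $|\chi(x)|\le|x|\le\sqrt D(1+\frac{x^2}D)^{1/2}$. Hence, by \eqref{R2}, the sum over $k$ is bounded for $|z|\le\tau$ by
\[
e^{\tau\sqrt D}\int_{|x|\ge\sqrt D/20}\left(1+\frac{x^2}D\right)^{\frac d2-\frac D4}dx\le e^{10^{-4}D}\left(1+\frac1{400}\right)^{-\frac D8}\pi\sqrt D\le e^{-\tau^2},
\]
provided that $C_0$ is large. Thus Lemma \ref{lem:saddle} applies, and \eqref{cauchy} with $k=0$ gives \eqref{saddle}.

Moreover $2\gamma_2=-\beta^2$ with $\beta=1+O(\tau^{-1})$, so $|\gamma_k\beta^{-k}|\le4(\frac\tau2)^{2-k}$ for $k\ge3$. For $C_0$ large we have $d\le(\frac\tau{720})^2$. After a real affine change of $X$, Lemma \ref{lem:appell} (2) therefore shows that $\sum_k\binom dkH^{(k)}(0)X^{d-k}$ is hyperbolic. By \eqref{cauchy}, this polynomial is a positive multiple of
\[
\left((X+\sigma\Delta)^dg\right)(n)=r^n(X-\sigma)^dJ_a^{d,n}\left(\frac{\sigma r}{X-\sigma}\right).\qedhere
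\]
\end{proof}

\section{The extreme roots}\label{sec:roots}

In Sections \ref{sec:roots}--\ref{sec:arcs}, we assume that $R_a=1$, that $a$ is not exceptional, and that $h(a)\ge d+1$ for a fixed $d\ge10$. In limits as $n\to\infty$ or $t\to0^+$, implied constants may depend on $a$ and $d$. Set
\[
P_{j,n}(X):=\frac{((X-E)^ja)(n)}{a(n)}=\frac{X^j}{a(n)}J_a^{j,n}\left(-\frac1X\right).
\]
We have $P'_{j+1,n}=(j+1)P_{j,n}$. So for large $n$ and $1\le j\le d+1$, all roots of $P_{j,n}$ are real and positive. Denote the smallest and the largest by $\lambda_j^-(n)$ and $\lambda_j^+(n)$. From the first three coefficients, the roots have mean $\rho_n$ and variance $(j-1)\rho_n^2\kappa_n$. If $g(m)$ is a positive multiple of $a(m)r^m$, then $\Delta^jg(m)=g(m)\prod_\lambda(r\lambda-1)$, where $\lambda$ runs over the roots of $P_{j,m}$. The inequality of arithmetic and geometric means thus gives
\begin{equation}\label{amgm}
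\left|\Delta^jg(m)\right|\le g(m)\left((r\rho_m-1)^2+(j-1)r^2\rho_m^2\kappa_m\right)^{\frac j2}\qquad(1\le j\le d+1).
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\rho_n\to1$ and $w_n\to\infty$. For large $n$, we have $\kappa_n>0$, $|w_{n+1}-w_n|\le1$, and $\Delta^ka(n)>0$ for $0\le k\le d-1$.
\end{lemma}

\begin{proof}
We first use only that $h(a)\ge3$. By log-concavity, $\rho_n$ is eventually non-increasing. Its limit is $R_a^{-1}=1$, and so $\kappa_n\to0$. Inequality \eqref{turan} reads
\[
4\kappa_n\kappa_{n+1}\ge\left(\kappa_n+\kappa_{n+1}-\kappa_n\kappa_{n+1}\right)^2 .
\]
If some $\kappa_n$ with $n$ large vanished, then so would all later ones, and $a$ would be exceptional. So $\kappa_n>0$, and the inequality becomes $2w_nw_{n+1}\ge w_n^2+w_{n+1}^2-1$, that is, $|w_{n+1}-w_n|\le1$.

It follows that $\log\rho_n\ge\sum_{m\ge n}\kappa_m\gg\frac1n$, so $a(n)$ eventually increases to infinity. Hence $\Delta a$ is eventually positive, has radius of convergence one, and is not exceptional. The homogenization of $J^{j-1,n}_{\Delta a}$ is $\frac1j(\partial_X-\partial_Y)$ applied to $\sum_k\binom jka(n+k)X^kY^{j-k}$. Thus $h(\Delta a)\ge h(a)-1$ by Rolle's theorem, and the last claim follows by induction.
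\end{proof}

Fix $N$ such that all of the above holds for indices at least $N$. The next lemma uses hyperbolicity at all large shifts at once. Its proof rests on a discrete form of Williamson's representation \cite{Wi} of multiply monotone functions.

\begin{lemma}\label{lem:edge}
Let $3\le j\le d$. Then $\lambda_j^\pm(n)$ are non-increasing for $n\ge N$, and as $n\to\infty$,
\[
\frac{\lambda_j^+(n)}{\rho_n}-1\ge\frac{\sqrt{j-1}}{w_n},\qquad\frac{\rho_{n+1}}{\lambda_j^-(n)}-1\ge\frac{\sqrt{j-1}-o(1)}{w_n}.
\]
\end{lemma}

\begin{proof}
Let $\xi_1<\xi_2<\cdots$ be the distinct roots of $P_{j,n}$. The function $P_{j+1,n}/P_{j,n}$ maps the upper half-plane to itself, so it equals $X-\rho_n-\sum_k\frac{\beta_k}{X-\xi_k}$ with $\beta_k\ge0$. Since $P_{j+1,n}=XP_{j,n}-\rho_nP_{j,n+1}$, we obtain
\[
\rho_n\frac{P_{j,n+1}(X)}{P_{j,n}(X)}=\rho_n+\sum_k\frac{\beta_k}{X-\xi_k}.
\]
This is positive for $X>\lambda_j^+(n)$. Moreover, $P_{j,n+1}$ vanishes at $\xi_1$ if $\beta_1=0$, and somewhere to the left of $\xi_1$ if $\beta_1>0$. This proves the monotonicity.

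For $k\in\{0,1,2\}$ and $\ell\in\N_0$, set $B_k(\ell):=\binom{\ell+j-1-k}{\ell}$. Then $B_1^2\le\frac{j-1}{j-2}B_0B_2$. By the Cauchy--Schwarz inequality, sums $S_k=\sum_\ell B_k(\ell)\omega_\ell$ with $\omega_\ell\ge0$ satisfy
\begin{equation}\label{CS}
S_0S_2\ge\frac{j-2}{j-1}S_1^2 .
\end{equation}

Let $\lambda:=\lambda_j^+(n)$ and $g(m):=a(m)\lambda^{-m}$. By monotonicity and Rolle's theorem, $\lambda\ge\lambda_k^+(m)$ for $m\ge n$ and $1\le k\le j$. Hence $(-\Delta)^kg(m)\ge0$ in this range. In particular $g$ converges and its differences tend to zero. Put $\omega_\ell:=(-\Delta)^jg(n+\ell)$. Repeated summation gives $g(n)\ge S_0$, $-\Delta g(n)=S_1$, and $\Delta^2g(n)=S_2$. So, by \eqref{CS},
\[
\kappa_ng^2(n+1)=(\Delta g(n))^2-g(n)\Delta^2g(n)\le\frac{(\Delta g(n))^2}{j-1}.
\]
As $-\Delta g(n)=g(n+1)(\frac\lambda{\rho_n}-1)$, the first inequality follows.

Now let $\lambda:=\lambda_j^-(n)$, $g(m):=a(m)\lambda^{-m}$, and $\nabla:=1-E^{-1}$. Set $M:=N+j$ and $L:=n+2-M$. By monotonicity, $\nabla^jg(m)\ge0$ for $M<m\le n+2$. Repeated summation gives, for $k\in\{0,1,2\}$,
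\[
\nabla^kg(n+2)=\sum_{\ell=0}^{L-1}B_k(\ell)\nabla^jg(n+2-\ell)+\sum_{\ell=k}^{j-1}\binom{L-1+\ell-k}{\ell-k}\nabla^\ell g(M).
\]
The variance of the roots tends to zero, so $\lambda\to1$ and $\nabla^\ell g(M)\to\nabla^\ell a(M)$. By Lemma \ref{lem:basic}, $\nabla^{j-1}a(M)>0$. The second sum is therefore asymptotic to its last term, which is $B_k(L-1)\nabla^{j-1}g(M)>0$. Thus $\nabla^kg(n+2)=(1+o(1))S_k$ for suitable $\omega_\ell\ge0$. By \eqref{CS},
\[
\kappa_ng^2(n+1)=(\nabla g(n+2))^2-g(n+2)\nabla^2g(n+2)\le\left(\frac1{j-1}+o(1)\right)(\nabla g(n+2))^2 .
\]
As $0<\nabla g(n+2)=g(n+1)(\frac{\rho_{n+1}}\lambda-1)$, the second inequality follows.
\end{proof}

\section{The local shape of the sequence}\label{sec:local}

The aim of this section is to bound
\[
\eps:=\limsup_{n\to\infty}|w_{n+1}-w_n|\le1,
\]
which measures how far the sequence is from a Gaussian on its natural scale $w_n$. We first pass to limits on this scale. Write $\partial:=\frac{d}{dx}$.

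\begin{lemma}\label{lem:limit}
Consider a sequence of pairs $(n,r)$ with $n\to\infty$ and $r\rho_n=1+o(w_n^{-1})$. Set $w:=w_n$ and $g(m):=\frac{a(m)r^m}{a(n)r^n}$. After passing to a subsequence, there are an open interval $I\ni0$ and a positive function $f\in C^d(I)$ such that, locally uniformly on $I$,
\begin{equation}\label{conv}
w^k\Delta^kg(n+\lfloor xw\rfloor)\to f^{(k)}(x)\qquad(0\le k\le d).
\end{equation}
With $s:=f'/f$ we have $s'<0$, and with $W:=(-s')^{-1/2}$ the following hold.
\begin{enumerate}
\item We have $f(0)=W(0)=1$, $s(0)=0$, and $|W'|\le\eps$. At a finite endpoint of $I$, $W$ tends to zero.
\item For $1\le j\le d$ and $x\in I$, the polynomial $Q_{j,x}(X):=((X-\partial)^jf)(x)/f(x)$ is hyperbolic, and $|f^{(j)}|\le f\cdot(s^2+jW^{-2})^{j/2}$.
\item For $3\le j\le d$, the smallest root $\Lambda_j^-(x)$ and the largest root $\Lambda_j^+(x)$ of $Q_{j,x}$ are non-increasing in $x$, and $|\Lambda_j^\pm-s|\ge\sqrt{j-1}\,W^{-1}$.
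\item We have $WW''\le\frac{10}d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For this proof put $w_m:=w_N$ for all integers $m<N$, and write $m:=n+\lfloor xw\rfloor$. By Lemma \ref{lem:basic} and the Arzel\`a--Ascoli theorem, along a subsequence $w_m/w$ converges locally uniformly on $\R$ to a continuous function $W\ge0$ with $W(0)=1$. Let $I$ be the component of $\{W>0\}$ containing $0$.

On a compact subinterval of $I$ we have $w_m\asymp w$. Hence $m\to\infty$ uniformly, and $W$ is $\eps$-Lipschitz. Multiplying $O(w)$ consecutive ratios gives first $r\rho_m=1+O(w^{-1})$ and then $g(m)\asymp1$. By \eqref{amgm}, $w^k\Delta^kg(m)$ is bounded for $k\le d+1$, and a second application of the Arzel\`a--Ascoli theorem yields \eqref{conv}. The identity $\kappa_mg^2(m+1)=(\Delta g(m))^2-g(m)\Delta^2g(m)$ gives $W^{-2}=-s'$ in the limit. This proves (1).

The polynomial $((X-w\Delta)^jg)(m)/g(m)$ tends to $Q_{j,x}$. Its roots are $w(r\lambda-1)$, where $\lambda$ runs over the roots of $P_{j,m}$. Also $w(r\rho_m-1)\to s(x)$. So (2) and (3) follow from \eqref{amgm} and Lemma \ref{lem:edge}.

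For (4), note that affine changes of $x$ and multiplication of $f$ by $e^{\alpha x+\beta}$ preserve both $WW''$ and hyperbolicity. We may thus assume that $f=1$, $f'=0$, and $f''=-1$ at the point in question. By Newton's identities, the power sums of the roots of $Q_{d,x}$ are
\[
p_2=d(d-1),\qquad p_3=3\binom d3f''',\qquad p_4=2\binom d2^2-4\binom d4f^{(4)}.
\]
The inequality $p_3^2\le p_2p_4$ gives $f^{(4)}+\frac32(f''')^2\le\frac{3d(d-1)}{(d-2)(d-3)}$. Therefore
\[
WW''=\frac34(f''')^2+\frac12\left(f^{(4)}-3\right)\le\frac{3(2d-3)}{(d-2)(d-3)}\le\frac{10}d.\qedhere
\]
\end{proof}

Although $f$ has only finitely many derivatives, it is very close to a zero-free holomorphic function.

\begin{lemma}\label{lem:analytic}
Let $f$ be as in Lemma \ref{lem:limit} and let $1\le T\le\frac1{100}\min\{\sqrt d,\eps^{-1}\}$. Then, for $|z|\le T$,
\[
\sum_{k=0}^{d-1}f^{(k)}(0)\frac{z^k}{k!}=e^{V(z)},\qquad V(z)=-\frac{z^2}2+\sum_{k\ge3}v_kz^k,\qquad|v_k|\le4T^{2-k}.
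\]
Moreover $[-T,T]\subset I$, and on this interval $|f(x)-e^{V(x)}|\le e^{-d}$ and $f(x)\le e^{-0.49x^2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit} (1), we have $[-T,T]\subset I$ and $0.99\le W\le1.01$ there. Hence $|s|\le1.03T$ and $e^{-x^2}\le f(x)\le e^{-0.49x^2}$. By Lemma \ref{lem:limit} (2), $|f^{(k)}(x)|\le(2\sqrt d)^kf(x)$ for $k\le d$.

Let $G_x(z):=\sum_{k<d}f^{(k)}(x)\frac{(z-x)^k}{k!}$. Its derivative with respect to $x$ is $f^{(d)}(x)\frac{(z-x)^{d-1}}{(d-1)!}$. So for $|x|,|z|\le T$,
\begin{equation}\label{taylor}
|G_x(z)-G_0(z)|\le\frac d2\,\frac{(4T\sqrt d)^d}{d!}\le\frac d2\left(\frac e{25}\right)^d\le e^{-d}.
\end{equation}

Next consider the even polynomial $|G_x(x+iy)|^2/f^2(x)$ in the real variable $y$. Its constant term is $1$. For $\ell<d$, its coefficient of $y^\ell$ is non-negative by Lemma \ref{lem:laguerre}. For $|y|\le T$, the remaining terms have total modulus at most
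\[
\sum_{\ell\ge d}\frac{(4T\sqrt d)^\ell}{\ell!}\le\sum_{\ell\ge d}\left(\frac e{25}\right)^\ell<\frac12 .
\]
Using \eqref{taylor} with $x=\operatorname{Re}z$, we obtain $|G_0(z)|\ge2^{-1/2}e^{-T^2}-e^{-d}\ge e^{-2T^2}$ for $|z|\le T$. Hence $V:=\log G_0$ is holomorphic there, and \eqref{cara} applied to $-V$ bounds $v_k$. Finally, \eqref{taylor} with $z=x$ gives $|f(x)-e^{V(x)}|\le e^{-d}$.
\end{proof}

We can now prove the key estimate. If $\eps$ were large, then $f$ would fall off like a small power over many scales, and the mean of the roots could not keep the required distance from the largest root.

\begin{proposition}\label{prop:eps}
We have $\eps\le\frac{20}{\sqrt d}$.
\end{proposition}

\begin{proof}
Suppose that $\eps^2d>400$. Choose $n\to\infty$ with $|w_{n+1}-w_n|\to\eps$, and apply Lemma \ref{lem:limit} with $r=\rho_n^{-1}$. Then $g(n)=g(n+1)=1$, $g(n+2)=1-\kappa_n$, and $g(n+3)=(1-\kappa_n)^2(1-\kappa_{n+1})$. Hence
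\[
w^3\Delta^3g(n)=w^3(\kappa_n-\kappa_{n+1})+o(1)=2(w_{n+1}-w_n)+o(1),
\]
and so $W'(0)=\frac12f'''(0)=\pm\eps$. Properties (1)--(4) of Lemma \ref{lem:limit}, and therefore Lemma \ref{lem:analytic}, remain true for $f(-x)$. We may thus assume that $W'(0)=-\eps$.

Set $\delta:=10^{-6}$ and let $x$ increase from $0$. As long as $W'<0$ and $W\ge\delta$, property (4) gives $(W'^2)'\ge\frac{20}d\frac{W'}W$, and hence
\[
W'^2\ge\eps^2-\frac{20}d\log\frac1\delta\ge\frac{\eps^2}4 .
\]
In view of (1), there is therefore a positive $x_1\in I$ with $W(x_1)=\delta$ and $W'\le-\frac\eps2$ on $[0,x_1]$. Consequently
\begin{equation}\label{slope}
-s(x_1)=\int_0^{x_1}\frac{dx}{W^2}\le\frac2\eps\int_0^{x_1}\frac{-W'}{W^2}dx\le\frac2{\eps\delta}.
\end{equation}

Let $j:=\lceil9\eps^{-2}\rceil+1$, so that $j\le11\eps^{-2}<d$. We claim that
\begin{equation}\label{top}
\Lambda_j^+(0)\le\frac{132000}\eps .
\end{equation}
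The squares of the roots of $Q_{j,0}$ sum to $j(j-1)$, which proves \eqref{top} if $\eps>\frac1{100}$. Otherwise, apply Lemma \ref{lem:analytic} with $T=\frac1{100\eps}$. Then $Q_{j,0}$ is the polynomial attached to $V(-z)$ in Lemma \ref{lem:appell}, and part (1) of that lemma gives \eqref{top}.

Combining property (3) with \eqref{slope} and \eqref{top}, we get
\[
\frac3{\eps\delta}\le\frac{\sqrt{j-1}}{W(x_1)}\le\Lambda_j^+(x_1)-s(x_1)\le\Lambda_j^+(0)-s(x_1)\le\frac{132000}\eps+\frac2{\eps\delta}.
\]
This is false for $\delta=10^{-6}$.
\end{proof}

\section{The major arc and the minor arcs}\label{sec:arcs}

We now assume that $d$ exceeds a sufficiently large absolute constant. Write $F:=F_a$ and $\eta:=\frac{21}{\sqrt d}$. By Proposition \ref{prop:eps}, after increasing $N$ we have $|w_{m+1}-w_m|\le\eta$ and $1<\rho_m\le2$ for $m\ge N$.

For $r=e^{-t}$ close to $1$, set $y_m:=r\rho_m-1$. For $m\ge N$, this sequence decreases from a positive value to a negative limit, and
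\begin{equation}\label{ydiff}
\tfrac12\kappa_m\le y_m-y_{m+1}=r\rho_m\kappa_m\le2\kappa_m .
\end{equation}
Let $n>N$ be minimal with $y_n\le0$, and define $w$ and $g$ as in Lemma \ref{lem:limit}. As $t\to0^+$, we have $n\to\infty$ and $|y_n|\le2\kappa_{n-1}=O(w^{-2})$. So Lemma \ref{lem:limit} applies along any sequence $t\to0^+$. Set
\[
T_0:=\frac{\sqrt d}{2000},\qquad T:=\frac{T_0}{1000},\qquad\tau:=\frac T{100},\qquad D_1:=\left(\frac\tau{400}\right)^2 .
\]

\begin{lemma}\label{lem:major}
For all sufficiently small $t$, we have $0.99w\le\sigma\le1.01w$ and $\sigma^2>D_1t^{-2}$, and \eqref{R1} holds with $D=D_1$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence $t\to0^+$ has a subsequence on which the claims hold. So we may assume \eqref{conv}. By Proposition \ref{prop:eps}, Lemma \ref{lem:analytic} applies with $T_0$ in place of $T$. The resulting function satisfies $|V''+1|\le\sum_{k\ge3}4k(k-1)1000^{2-k}\le\frac1{20}$ for $|u|\le T$. With $x_m:=\frac{m-n}w$, define
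\[
H(z):=\frac1w\sum_{m\ge0}g(m)e^{zx_m}=\frac{e^{-nz/w}F(e^{-t+z/w})}{wa(n)r^n}.
\]

Let $|z|\le\tau$. The contribution from $|x_m|\le\frac T2$ tends uniformly to $\int_{-T/2}^{T/2}f(x)e^{zx}dx$, and replacing $f$ by $e^V$ changes this by at most $Te^{\tau T/2-d}$. Since $g$ is log-concave on $m\ge N$, $g(n)=1$, and $f(\pm\frac T2)\le e^{-0.49T^2/4}$, we eventually have
\[
g(m)\le e^{-T|x_m|/5}\qquad\left(m\ge N,\ |x_m|>\tfrac T2\right).
\]
These terms, which include $m=N$, contribute at most $e^{-T^2/11}+o(1)$. Each term with $m<N$ is bounded by a constant times the modulus of the term $m=N$, so together they contribute $O(w^{-1})$. The same bounds show that the series converges on a larger disc, whence $t>\frac\tau w$.

Thus \eqref{approx} eventually holds with $\chi(x)=x$. By Lemma \ref{lem:saddle}, $H$ has no zero in $|z|\le\tau$, and $K''(t-\frac zw)=w^2(\log H)''(z)$. Hence $\sigma^2=2\gamma_2w^2$, which gives $0.99w\le\sigma\le1.01w$ as $\tau$ is large. For $|z|\le\frac\tau{200}$,
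\[
\left|K''\left(t-\frac zw\right)-\sigma^2\right|\le w^2\sum_{k\ge3}4k(k-1)200^{2-k}\le\frac{w^2}4 .
\]
The remaining claims follow.
\end{proof}

The minor arcs are not visible in the scaling limit, so we estimate them directly.

\begin{lemma}\label{lem:minor}
Let $j$ be even with $2\le j\le10^{-6}d$. For all sufficiently small $t$ and $0<|\theta|\le\pi$,
\[
\left|F\left(re^{i\theta}\right)\right|\le F(r)\left(\frac{60\sqrt j}{\sigma|\theta|}\right)^j .
\]
\end{lemma}

\begin{proof}
Let $Z:=\sum_{m\ge N}g(m)\ge1$, and define $\alpha,\beta>0$ by
\[
Z\alpha^j:=\sum_{m\ge N}g(m)y_m^j,\qquad Z\beta^j:=\sum_{m\ge N}g(m)w_m^{-j}.
\]
We have $g(m)y_m=\Delta g(m)$ and $y_N>0$. Summation by parts and \eqref{ydiff} give
\[
Z\alpha^j\le\sum_{m\ge N}g(m+1)\left(y_m^{j-1}-y_{m+1}^{j-1}\right)\le2j\sum_{m\ge N}g(m+1)\kappa_m\left(y_m^{j-2}+y_{m+1}^{j-2}\right).
\]
Since $g(m+1)\le2g(m)$ and $\kappa_m\le4\kappa_{m+1}$, H\"older's inequality bounds the right-hand side by $12jZ\beta^2\alpha^{j-2}$. Hence $\alpha\le4\sqrt j\beta$.

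On the other hand, by \eqref{ydiff},
\[
\left|w_{m+1}^{-1}-w_m^{-1}\right|\le2\eta\kappa_m\le4\eta(y_m-y_{m+1}).
\]
Summing between $n$ and $m$ gives $w_m^{-1}\le\frac2w+4\eta|y_m|$ for small $t$. By Minkowski's inequality, $\beta\le\frac2w+4\eta\alpha\le\frac2w+16\eta\sqrt j\beta$. As $16\eta\sqrt j\le\frac12$, we conclude that $\beta\le\frac4w$. Now \eqref{amgm} yields
\begin{equation}\label{l1}
\sum_{m\ge N}\left|\Delta^jg(m)\right|\le\sum_{m\ge N}g(m)\left(|y_m|+\frac{2\sqrt j}{w_m}\right)^j\le Z\left(\alpha+2\sqrt j\beta\right)^j\le Z\left(\frac{24\sqrt j}w\right)^j .
\end{equation}

It remains to treat the initial terms. For $N\le m<n$ we have $r\rho_m\ge\rho_m/\rho_{n-1}\ge\exp(\sum_{\ell=m}^{n-2}\kappa_\ell)$. Since $w_\ell\le\eta\ell+O(1)$, it follows that
\[
\log\left(a(n)r^n\right)\ge\sum_{\ell=N}^{n-2}(\ell-N+1)\kappa_\ell-O(1)\ge\eta^{-2}\log n-O(1).
\]
As $w=O(n)$ and $j<\eta^{-2}$, we get $g(m)=o(w^{-j})$ for each fixed $m$. In particular $F(r)\sim Za(n)r^n$. Put $g(m):=0$ for $m<0$. Then, by \eqref{l1},
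\[
\left|1-e^{i\theta}\right|^j\left|F\left(re^{i\theta}\right)\right|\le a(n)r^n\sum_{m\in\mathbb Z}\left|\Delta^jg(m)\right|\le2F(r)\left(\frac{24\sqrt j}w\right)^j .
\]
We finish by using $|1-e^{i\theta}|\ge\frac{2|\theta|}\pi$ and $\sigma\le1.01w$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Corollary \ref{cor:tauber}, and Theorem \ref{thm:all}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $F_a$ is $D$-regular on $(0,t_0]$. Then $\mu'(t)=-\sigma^2<-Dt^{-2}$. So every integer $n\ge\mu(t_0)$ equals $\mu(t)$ for some $t\in(0,t_0]$. By Theorem \ref{thm:suff},
\begin{equation}\label{cutoff}
J_a^{d,n}\text{ is hyperbolic for }d\le\frac D{C_0}\text{ and }n\ge\mu(t_0).
\end{equation}
Since $h(a)\ge1$, this proves the lower bound, for exceptional sequences as well.

For the upper bound, it suffices to show that $\cD(F_a)\gg d$, with an absolute constant, whenever $h(a)\ge d+1$ and $d$ is large. Let $j$ be the largest even integer not exceeding $10^{-8}D_1$, so that $d\ll j\le10^{-6}d$. We claim that $F_a$ is $j$-regular at all small $t$. By Lemma \ref{lem:major} and Lemma \ref{lem:rules} (1), we only need to verify \eqref{R2} for $\sigma|\theta|\ge\sqrt{D_1}$. There $y:=\frac{\sigma^2\theta^2}j\ge10^8$, and Lemma \ref{lem:minor} gives
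\[
\frac{|F_a(re^{i\theta})|}{F_a(r)}\le\left(\frac{3600}y\right)^{\frac j2}\le(1+y)^{-\frac j4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tauber}]
The function $\mu$ is strictly decreasing, because $\sigma^2$ is a variance. If $d_0$ is large, then by Theorem \ref{thm:main} there is a $D\ge C_0$ with $D\gg d$ such that $F_a$ is $D$-regular at all small $t$. As above, every large $n$ equals $\mu(t)$ for such a $t$, and Theorem \ref{thm:suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Assume (1). Then $\eps=0$ by Proposition \ref{prop:eps}. So for every $d$, each limit in Lemma \ref{lem:limit} has $W=1$ and $f(x)=e^{-x^2/2}$. Taking $r=\rho_n^{-1}$, we get $w_n^k\Delta^kg(n)\to f^{(k)}(0)$ for all $k$, without passing to a subsequence. The rescaled polynomial in (2) equals $((X+X\Delta-w_n\Delta)^dg)(n)$, which tends to $((X-\partial)^df)(0)=\mathrm{He}_d(X)$. Conversely, (2) implies (1) because $\mathrm{He}_d$ has $d$ simple real roots.

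By Theorem \ref{thm:main}, it remains to show that (3) is equivalent to $\cD(F_a)=\infty$. If $F_a$ is $D$-regular at $t$, then $\sigma>\frac{\sqrt D}t$, and $|K'''(t)|\le\frac{\sigma^3}{2\sqrt D}$ by Cauchy's estimate. Together with \eqref{R2} for $D=2k$, this shows that $\cD(F_a)=\infty$ implies (3).

Now assume (3). Both $\frac1\sigma$ and its derivative tend to zero. Hence $t\sigma\to\infty$, and $\sigma(t+\frac x\sigma)\sim\sigma(t)$ locally uniformly in $x\in\R$. It follows that
\[
\Phi(z):=\frac{e^{\mu z/\sigma}F_a(e^{-t-z/\sigma})}{F_a(e^{-t})}\to e^{\frac{z^2}2}
\]
locally uniformly on $\R$. Since $|\Phi(z)|\le\Phi(\operatorname{Re}z)$, Vitali's theorem extends this to $\mathbb C$. So for every $D$, \eqref{R1} holds at all small $t$. Fix $D$. The last condition in (3), with $k\ge D$, gives \eqref{R2} once $\sigma|\theta|$ exceeds a constant $Y$. For $\sigma|\theta|\le Y$, we use \eqref{R1} with $Y^2$ in place of $D$, and Lemma \ref{lem:rules} (1).
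\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

We first show that regularity survives multiplication by the generating function of an exceptional sequence, or of a sequence with smaller exponential growth.

\begin{lemma}\label{lem:absorb}
Let $G(q):=\Pi(q)(1-q)^{-k}$, where $k\in\N_0$ and $\Pi$ is a real power series with radius of convergence greater than one and $\Pi(1)>0$. If $D$ exceeds a suitable absolute constant and $F$ is $D$-regular at all small $t$, then $\cD(FG)\gg D$ with an absolute implied constant.
\end{lemma}

\begin{proof}
First let $D\ge20$ and $k\le\frac D{50}$. We show that $FG$ is $\frac D{100}$-regular at all small $t$. Let $\sigma$ and $\widetilde\sigma$ belong to $F$ and $FG$. For $|z|\le\frac{\sqrt D}{2\sigma}<\frac t2$,
\[
|K_G''(t+z)|\le\frac{4k}{t^2}+O(1)\le\frac{\sigma^2}{10},\qquad\left|K_F''(t+z)-\sigma^2\right|\le\frac{\sigma^2}4,
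\]
the latter by the Schwarz lemma. Thus $0.9\sigma^2\le\widetilde\sigma^2\le1.1\sigma^2$ and $|K''_{FG}(t+z)-\widetilde\sigma^2|\le0.45\sigma^2\le\frac12\widetilde\sigma^2$ on this disc, in which $FG$ has no zero. This gives \eqref{R1}. By Lemma \ref{lem:rules} (1), it also gives \eqref{R2} for $y:=\frac{\sigma^2\theta^2}D\le\frac14$.

Since $|\Pi(re^{i\theta})|^2$ is smooth and even in $\theta$, we have $|G(re^{i\theta})|\le G(r)(1+O(\theta^2))\le G(r)(1+y)$. So for $y\ge\frac14$,
\[
\frac{|FG(re^{i\theta})|}{FG(r)}\le(1+y)^{-\frac D5}\le(1+110y)^{-\frac D{400}}\le\left(1+\frac{100\widetilde\sigma^2\theta^2}D\right)^{-\frac D{400}}.
\]

If $k>\frac D{50}$, then $\cD(F\cdot(1-q)^{-k})\gg D$ by Lemma \ref{lem:rules} (2)--(4). We then apply the first case to this product and $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We have $F_{a*b}=F_aF_b$ and $R_{a*b}=1$.

(1) If both sequences are exceptional, then $R_b=1$ by hypothesis. In this case $F_aF_b$ is rational with its only pole at $q=1$, and $h(a*b)=\infty$ by Lemma \ref{lem:exc}. Otherwise we may assume, exchanging the sequences if necessary, that $a$ is not exceptional.

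Let $d\le\min\{h(a),h(b)\}$ be an integer. As $h(a*b)\ge1$, we may take $d$ large. By Theorem \ref{thm:main}, $\cD(F_a)\gg d$. If $R_b=1$ and $b$ is not exceptional, then also $\cD(F_b)\gg d$, and $\cD(F_aF_b)\gg d$ by Lemma \ref{lem:rules} (2). In the remaining cases $F_b$ has the shape in Lemma \ref{lem:absorb}, which gives the same bound. Now \eqref{cutoff} yields $h(a*b)\gg d$.

(2) This follows from Lemma \ref{lem:rules} (2) and \eqref{cutoff}.

(3) Since $a^{*k}$ is not exceptional, neither is $a$. The claim follows from Theorem \ref{thm:main} and Lemma \ref{lem:rules} (3).
\end{proof}

\end{document}
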